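\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\cL}{\mathcal L}
\newcommand{\sln}{\mathcal L^{\mathrm{s},n}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Top}{Top}

\begin{document}
\title{Critical points and compactness beyond choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osinski characterised rank-Berkeley, Berkeley, club Berkeley, and exacting
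cardinals by chain compactness for models of a prescribed type. We give a
shorter and uniform proof. In each case, applying the definition of the
cardinal once, to an explicit transitive set, yields an embedding whose
critical point has the required compactness property. The argument also
answers a question of Osinski on sort logics. We recover the topological forms
of the characterisations, one of which needs a correction.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent Elementary embeddings and \emph{compactness} properties of logics are
two ways of describing large cardinals. For instance, an uncountable cardinal
$\mu$ is measurable exactly when the union of any increasing $\mu$-sequence of
satisfiable $\cL_{\mu\mu}$-theories is satisfiable (cf.\
\cite[Exercise 4.2.6]{CK} and \cite{Boney}), and Magidor \cite{Magidor} related
extendibility to compactness of second-order logic. Osinski \cite{Osinski}
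recently extended this correspondence to \emph{rank-Berkeley}, \emph{Berkeley},
and \emph{club Berkeley} cardinals, which contradict the axiom of choice, and
to the \emph{exacting} cardinals of Aguilera, Bagaria, and L\"ucke \cite{ABL},
which contradict $V=\mathrm{HOD}$. His idea is to require all models involved
to have a given \emph{type}. In this article, we derive his four
characterisations from the same three short lemmas. Before stating the results
in Section \ref{sec:overview}, we explain what is simplified and what is
borrowed.

\subsection{Choosing the embedding first}
Most of the work in \cite{Osinski} lies in obtaining compactness from a large
cardinal $\lambda$, and it is done separately for each notion. Assuming that
compactness fails at every candidate $\mu<\lambda$, one gathers counterexamples
for all of them and then finds an embedding which acts on these and fixes the
type. For rank types, the type is fixed by passing to a least failure and
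reflecting its definition. For exacting cardinals there is a further obstacle,
as their definition does not let us prescribe the domain of the embedding.
Osinski therefore first proves a stronger embedding characterisation
\cite[Lemma 5.2]{Osinski}, using another least failure and a result from
\cite{ABGL}. He then applies it to a hull of all the counterexample theories
and their models.

We choose the embedding first. The type can be written into the transitive set
to which the large cardinal property is applied. For example, every elementary
self-embedding of $V_{\eta\cdot\zeta+\omega}$, where $\eta$ is a cardinal and
$0<\zeta<\eta$, fixes both $\eta$ and $\zeta$. Once the embedding is chosen,
only its critical point matters, and a counterexample at that one cardinal
would be found in its domain by elementarity. This direction then needs no
least failure, no family of counterexamples, no hull, and no preliminary
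characterisation of exactingness. Beyond basic set theory, the proof of the
Main Theorem quotes only Kunen's inconsistency theorem, and does so once.

\subsection{Sources of the arguments}
The compactness notions and the characterisations are Osinski's. We retain two
classical devices which he also uses: evaluating the image of a chain at the
critical point, as for measurable cardinals, and reading off an embedding from
a model of a diagram, as in \cite{Magidor}. Making a set definable in a
transitive set is due to Bagaria, Koellner, and Woodin \cite[Lemma 3.3]{BKW}.
Coding ordinals into the height of a model is used by Goldberg
\cite[Section 2.2]{Goldberg} for supercompactness embeddings. The observation
that a counterexample of size $\lambda$ in the domain of an exacting embedding
is a subset of that domain appears, for substructures, in the proof of
\cite[Lemma 5.2]{Osinski}, which is joint work of Duncan, Karagila, and
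Osinski. Applying it directly to theories is what makes that lemma unnecessary.
The last paragraph of the proof of Theorem \ref{thm:exacting} follows the proof
of \cite[Lemma 2.3]{ABL}.

\subsection{Overview of the results}\label{sec:overview}
Section \ref{sec:prelim} contains the definitions of the logics and compactness
properties, and Section \ref{sec:lemmas} the three lemmas. In Sections
\ref{sec:rank} to \ref{sec:exacting} we deduce the following.

\begin{maintheorem}[{cf.\ \cite[Theorems 3.6, 4.7, 4.9, and 5.5]{Osinski}}]
Let $\lambda$ be a cardinal and let $\cL$ be second-order logic or a sort logic
$\sln$. In (b) and (c), $\cL$ may also be first-order logic.
\begin{enumerate}
\item[(a)] (ZF) $\lambda$ is rank-Berkeley iff, whenever
$\alpha<\lambda<\zeta$, the logic $\cL_{\mu\omega}$ is $\mu$-chain compact for
rank type $(\zeta,\lambda)$ for some cardinal $\mu$ with $\alpha<\mu<\lambda$.
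\item[(b)] (ZF) $\lambda$ is Berkeley iff, whenever $\alpha<\lambda$ and $t$ is
a relation type, $\cL_{\mu\omega}$ is $\mu$-chain compact for $t$ for some
cardinal $\mu$ with $\alpha<\mu<\lambda$.
\item[(c)] (ZF) A regular $\lambda$ is club Berkeley iff, whenever
$C\subseteq\lambda$ is club and $t$ is a relation type, $\cL_{\mu\omega}$ is
$\mu$-chain compact for $t$ for some cardinal $\mu\in C$.
\item[(d)] (ZFC) $\lambda=\beth_\lambda$ is exacting iff, whenever
$\alpha<\lambda<\zeta$, the logic $\cL_{\mu\omega}$ is $(\mu,\lambda)$-chain
compact for rank type $(\zeta,\lambda)$ for some cardinal $\mu$ with
$\alpha<\mu<\lambda$.
\end{enumerate}
\end{maintheorem}

The same proofs give the versions for finitary logics and for
$[\mu,\mu]$-compactness. The case of sort logics in (c) answers
\cite[Question 7.3]{Osinski} positively.

In Section \ref{sec:topology} we obtain the topological characterisations.
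For exacting cardinals, we use the spaces of finitary second-order logic,
whereas \cite[Corollary 6.9]{Osinski} is stated for infinitary second-order
logic. A change is necessary, since ZFC refutes the compactness condition
stated there (Proposition \ref{prop:failure}).

\section{Preliminaries}\label{sec:prelim}
We work in ZF unless ZFC is indicated. The letters $\kappa$, $\lambda$, $\mu$
denote infinite well-ordered cardinals, and the notation $|Y|$ presupposes that
$Y$ is well-orderable. We write $C^{(m)}$ for the class of $\eta$ with
$V_\eta\prec_{\Sigma_m}V$. By the reflection theorem, it contains arbitrarily
large cardinals.

A \emph{base logic} is first-order logic $\cL^1$, second-order logic $\cL^2$,
or one of V\"a\"an\"anen's sort logics $\sln$, which contain $\cL^2$ (cf.\
\cite{Vaananen}). Results about $\sln$ are schemata in $n$. For a base logic
$\cL$, we obtain $\cL_{\kappa\omega}$ by allowing conjunctions and disjunctions
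of sets of size ${<}\kappa$, so $\cL_{\omega\omega}=\cL$. By a \emph{logic} we
mean one of these. Their satisfaction relations are definable uniformly in
$\kappa$, depend only on the symbols occurring in a sentence, and are invariant
under isomorphisms and injective renamings of symbols. Nothing else about sort
logics will be used. Formulas are coded as well-founded syntax trees, and the
code of a non-logical symbol determines its kind and arity. The logical
symbols, including variables and sorts, are hereditarily finite, as are a
distinguished unary predicate $P$ and binary predicate $R$. Structures are
non-empty.

A structure $A$ has \emph{rank type} $(\zeta,\lambda)$ if its universe has rank
$\zeta$ and $P^A$ has rank $\lambda$. For $E\subseteq M^2$, it has
\emph{relation type} $(M,E)$ if $(A,R^A)\cong(M,E)$. A \emph{type} is a rank
type or a relation type. When a type is under discussion, vocabularies are
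assumed to contain the corresponding predicate.

\begin{definition}[Osinski \cite{Osinski}]
Let $t$ be a type. A logic is
\begin{enumerate}
\item[(1)] \emph{$\mu$-chain compact for $t$} if, whenever each member of a
$\subseteq$-increasing sequence of theories $(T_\beta\colon\beta<\mu)$ has a
model of type $t$, so does the union;
\item[(2)] \emph{$[\mu,\mu]$-compact for $t$} if a theory $T\cup S$ with
$|S|=\mu$ has a model of type $t$ whenever $T\cup S_0$ has one for all
$S_0\subseteq S$ of size ${<}\mu$.
\end{enumerate}
For $\lambda\geq\mu$, allowing only theories of size at most $\lambda$ gives
\emph{$(\mu,\lambda)$-chain compactness} and
\emph{$[\mu,\mu,\lambda]$-compactness} for $t$.\footnote{In \cite{Osinski} the
size is exactly $\lambda$. This is equivalent, as theories can be padded with
valid sentences. The notion (2) without types is due to Makowsky and Shelah,
cf.\ \cite{MS}.}
\end{definition}

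Enumerating $S$ in order type $\mu$ shows that (1) implies (2), with or without
the size bound. We need two standard facts, the first about definability and
the second about embeddings.

\begin{fact}\label{fact:formulas}
\leavevmode
\begin{enumerate}
\item[(1)] For $\beta<\kappa$ there is an $\cL^1_{\kappa\omega}$-formula
$\sigma_\beta(x)$ expressing $x=\beta$ in every transitive set.
\item[(2)] There is an $\cL^2$-formula expressing $\rk(x)\leq\rk(y)$ in every
transitive set.
\item[(3)] (cf.\ Magidor \cite{Magidor}) There is an $\cL^2$-sentence $\Phi$
whose models are, up to isomorphism, the structures $(V_\delta,\in)$ for
$\delta>0$.
\end{enumerate}
\end{fact}
\begin{proof}
For (1), recursively let $\sigma_\beta(x)$ be
$\forall y(y\in x\leftrightarrow\bigvee_{\gamma<\beta}\sigma_\gamma(y))$.
For (2), by $\in$-induction, comparison of ranks is the only relation $\preceq$
such that $x\preceq y$ iff
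$\forall u\in x\,\exists v\in y\,(u\preceq v)$.
For (3), let $\Phi$ say that $\in$ is well-founded and extensional and that,
for all $y$, each subset of $\{x\colon\rk(x)<\rk(y)\}$ is the extension of an
element. This holds in $V_\delta$. Conversely, a model of $\Phi$ collapses to a
transitive set $M$, say of rank $\delta$. As $M$ has elements of every rank
below $\delta$, induction gives $V_\gamma\subseteq M$ for all
$\gamma\leq\delta$.
\end{proof}

\begin{fact}\label{fact:embeddings}
Let $N$ and $N'$ be transitive, $X\prec N$, and $j\colon X\to N'$ elementary.
\begin{enumerate}
\item[(1)] If $M\in X$ is non-empty and $j(M)=M$, then $X\cap M\prec M$ and $j$
restricts to an elementary embedding $X\cap M\to M$.
\item[(2)] Suppose that $N=V_\eta$ for a limit $\eta$, that $Y\in X$, and that
$X$ contains all ordinals ${\leq}|Y|$. Then $Y\subseteq X$. If $j$ fixes these
ordinals, then $j(Y)=j[Y]$.
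\end{enumerate}
\end{fact}
\begin{proof}
For (1), relativise formulas to $M$. For (2), $X$ contains a bijection
$f\colon|Y|\to Y$ and hence all its values. Under the last assumption, $j(f)$
maps $|Y|$ onto $j(Y)$, and $j(f)(\beta)=j(f(\beta))$ for $\beta<|Y|$.
\end{proof}

\section{Critical points and compactness for a type}\label{sec:lemmas}
\subsection{From embeddings to compactness}
If $X\prec N$ and $j\colon X\to N$ is elementary, then everything definable in
$N$ without parameters lies in $X$ and is fixed by $j$. The first lemma thus
lets us decide in advance what an embedding will fix.

\begin{lemma}\label{lem:coding}
Let $\eta$ be an infinite cardinal.
\begin{enumerate}
\item[(1)] If $a\in V_\eta$, then $V_\eta$ and $a$ are definable without
parameters in the transitive set $N=V_\eta\cup\{V_\eta,\{V_\eta,a\}\}$.
\item[(2)] If $\alpha<\eta$ and $0<\zeta<\eta$, then $V_\eta$, $\zeta$, and
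$\alpha$ are definable without parameters in
$N=V_{\eta\cdot\zeta+\alpha+\omega}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $\{V_\eta,a\}$ is the only $\in$-maximal element of $N$, and its two
members are distinguished by $a\in V_\eta$.

In (2), $N$ has limit height, so it computes cardinals, ordinal arithmetic, and
the cumulative hierarchy correctly. Its largest cardinal is $\eta$. The ordinal
$\eta\cdot\zeta+\alpha$ is definable, as it lies finitely many steps above the
largest limit ordinal of $N$. Dividing it by $\eta$ gives quotient $\zeta$ and
remainder $\alpha$.
\end{proof}

\begin{lemma}\label{lem:critical}
For each base logic $\cL$ there is a natural number $m$ with the following
property. Let $\eta\in C^{(m)}$ be a cardinal, $X\prec V_\eta$, and
$j\colon X\to V_\eta$ elementary with $\crit(j)\subseteq X$. Let $t\in X$ be a
type with $j(t)=t$. Then $\mu=\crit(j)$ is an infinite cardinal, and:
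\begin{enumerate}
\item[(1)] If $X=V_\eta$, then $\cL_{\mu\omega}$ is $\mu$-chain compact for
$t$.
\item[(2)] If $\lambda\geq\mu$ and $\lambda\cup\{\lambda\}\subseteq X$, then
$\cL_{\mu\omega}$ is $(\mu,\lambda)$-chain compact for $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $m$ so large that the finitely many notions used below (syntax,
satisfaction, having a model of a given type, and the two chain compactness
properties) are absolute to $V_\eta$. Natural numbers are fixed by $j$, so
$\mu$ is infinite. Since $j(\mu)\neq j[\mu]$, it is a cardinal by Fact
\ref{fact:embeddings}(2).

Note that if $\varphi\in X$ is an $\cL_{\mu\omega}$-formula, then
\begin{enumerate}
\item[($\ast$)] all non-logical symbols of $\varphi$ lie in $X$, and
$j(\varphi)$ results from $\varphi$ by replacing each such symbol $s$ by
$j(s)$.
\end{enumerate}
This follows by induction on $\varphi$. The finitary steps are immediate from
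elementarity. For a conjunction or disjunction over a set $Y$ of size
${<}\mu$, Fact \ref{fact:embeddings}(2) gives $Y\subseteq X$ and $j(Y)=j[Y]$.

If the asserted compactness fails, then by elementarity $X$ contains a
counterexample $(T_\beta\colon\beta<\mu)$ together with its vocabulary $\tau$.
Its union $T$ is a subset of $X$. This is trivial in (1) and follows from Fact
\ref{fact:embeddings}(2) in (2). The image of the chain under $j$ is an
increasing chain $(T^*_\beta\colon\beta<j(\mu))$ of theories with models of
type $j(t)=t$. Let $B$ be a $j(\tau)$-structure of type $t$ satisfying
$T^*_\mu$. For $\beta<\mu$ and $\varphi\in T_\beta$ we have
\[
j(\varphi)\in j(T_\beta)=T^*_\beta\subseteq T^*_\mu,
\]
so $B\models j(\varphi)$. Define a $\tau$-structure $A$ on the universe of $B$
by $s^A=j(s)^B$ for $s\in\tau\cap X$, giving any other symbols trivial
interpretations. By ($\ast$), $A\models T$. As $j$ fixes the symbols $P$ and
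$R$, the structure $A$ has type $t$. So the chain was not a counterexample.
\end{proof}

Given $\cL$, we fix such an $m$ and call the cardinals in $C^{(m)}$
\emph{correct}.

\subsection{From compactness to embeddings}
For the converse we assume only $[\mu,\mu]$-compactness, and we allow $\mu$ to
be singular. This spares us any proof that the various forms of compactness are
equivalent at a given $\mu$.

\begin{lemma}\label{lem:diagram}
Let $\kappa\leq\mu<\lambda$.
\begin{enumerate}
\item[(1)] Let $M$ be transitive with $\lambda\in M$. If
$\cL^1_{\kappa\omega}$ is $[\mu,\mu]$-compact for relation type $(M,\in)$, then
there is an elementary $j\colon M\to M$ with $\kappa\leq\crit(j)\leq\mu$.
\item[(2)] Let $\lambda\cup\{\lambda\}\subseteq X\prec V_\zeta$. If
$\cL^2_{\kappa\omega}$ is $[\mu,\mu]$-compact for rank type $(\zeta,\lambda)$,
then there are $\delta\leq\zeta$ and an elementary $j\colon X\to V_\delta$ with
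$j(\lambda)=\lambda$ and $\kappa\leq\crit(j)\leq\mu$. If $\kappa=\omega$ and
$|X|=\lambda$, then $[\mu,\mu,\lambda]$-compactness suffices.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), let $X=M$ and $A=(M,\in)$. In (2), let $A=(V_\zeta,\in,V_\lambda)$.
Here $\in$ interprets $R$ and $V_\lambda$ interprets $P$. Name each $x\in X$ by
a constant $c_x$ and let $c$ be another constant. Let $T$ be the complete
theory of $(A,x)_{x\in X}$ in the logic in question, together with
$R(c,c_\mu)$, and let
\[
S=\{c\neq c_\beta\colon\beta<\mu\}.
\]
If $\kappa=\omega$ and $|X|=\lambda$, then $|T\cup S|=\lambda$. For
$S_0\subseteq S$ of size ${<}\mu$, we satisfy $T\cup S_0$ in $A$ by
interpreting $c$ as some $\beta<\mu$ not mentioned in $S_0$. So $T\cup S$ has a
model $B$ of the given type.

There is an isomorphic copy $B'$ of $B$ in which $R$ is membership and whose
universe is $M$ in case (1), and some $V_\delta$ in case (2), where
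$\Phi\in T$. The map $j(x)=c_x^{B'}$ is elementary. It moves an ordinal
${\leq}\mu$, because $c^{B'}\in j(\mu)\setminus j[\mu]$. It fixes each
$\beta<\kappa$, because $\sigma_\beta(c_\beta)\in T$. This proves (1).

In (2), $T$ also says that $P$ consists of the sets of rank below $c_\lambda$,
so $P^{B'}=V_{j(\lambda)}$. Since $B\subseteq V_\zeta$ and
$P^B\subseteq V_\lambda$, the isomorphism injects $V_\delta$ into $V_\zeta$ and
$V_{j(\lambda)}$ into $V_\lambda$. By Cantor's theorem, $\delta\leq\zeta$ and
$j(\lambda)\leq\lambda$.\footnote{In \cite{Osinski}, equality is read off from
the rank type at this point. As isomorphisms need not preserve rank types, we
use only these inequalities.} Finally, $j$ is strictly increasing on the
ordinals ${\leq}\lambda$, so $j(\lambda)=\lambda$.
\end{proof}

\section{Rank-Berkeley cardinals and rank types}\label{sec:rank}
We allow the critical points to come from an arbitrary set $C\subseteq\lambda$.
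By definition, $\lambda$ is \emph{rank-Berkeley} if condition (1) below holds
for each interval $C=\{\beta\colon\alpha<\beta<\lambda\}$ with
$\alpha<\lambda$, and \emph{$0$-proto rank-Berkeley} if it holds for
$C=\lambda$. The theorem therefore contains part (a) of the Main Theorem, as
well as \cite[Theorem 3.4]{Osinski}.

\begin{theorem}\label{thm:rank}
Let $\cL$ be $\cL^2$ or $\sln$. For $C\subseteq\lambda$, the following are
equivalent:
\begin{enumerate}
\item[(1)] For each $\zeta>\lambda$, some elementary
$j\colon V_\zeta\to V_\zeta$ fixes $\lambda$ and has its critical point in $C$.
\item[(2)] For each $\zeta>\lambda$ there is $\mu\in C$ for which
$\cL_{\mu\omega}$ is $\mu$-chain compact for rank type $(\zeta,\lambda)$.
\item[(3)] As (2), with $[\mu,\mu]$-compactness.
\end{enumerate}
If $C=\lambda$, then $\cL_{\mu\omega}$ may be replaced by $\cL$ in (2) and (3).
\end{theorem}
\begin{proof}
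Assume (1) and let $\zeta>\lambda$. Take a correct $\eta>\zeta$ and apply (1)
to $V_{\eta\cdot\zeta+\omega}$. The resulting embedding fixes $\lambda$ and, by
Lemma \ref{lem:coding}(2), also $V_\eta$ and $\zeta$. Applying Lemma
\ref{lem:critical}(1) to its restriction to $V_\eta$ gives (2), for
$\cL_{\mu\omega}$ and hence for $\cL$. We already noted that (2) implies (3).

Assume (3) and apply Lemma \ref{lem:diagram}(2) with $X=V_\zeta$ and
$\kappa=\mu$. We get $j\colon V_\zeta\to V_\delta$ with $\delta\leq\zeta$,
$j(\lambda)=\lambda$, and $\crit(j)=\mu\in C$. As $j$ maps $\zeta$ increasingly
into $\delta$, we have $\delta=\zeta$. If $C=\lambda$, we only need
$\crit(j)\leq\mu$, so $\kappa=\omega$ suffices.
\end{proof}

Mohammd \cite[Proposition 4.8]{Mohammd} showed that the least $0$-proto
rank-Berkeley cardinal is rank-Berkeley. As in \cite{Osinski}, this gives:

\begin{corollary}\label{cor:rank}
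Rank-Berkeley cardinals exist iff some $\lambda$ has the following property:
for each $\zeta>\lambda$, second-order logic is $\mu$-chain compact for rank
type $(\zeta,\lambda)$ for some $\mu<\lambda$.
\end{corollary}

\section{Berkeley cardinals and relation types}\label{sec:Berkeley}
By definition, $\lambda$ is \emph{Berkeley} if condition (1) below holds for
each interval $C=\{\beta\colon\alpha<\beta<\lambda\}$ with $\alpha<\lambda$,
and \emph{$0$-proto Berkeley} if it holds for $C=\lambda$. It is \emph{club
Berkeley} if it is regular and (1) holds for each club $C\subseteq\lambda$
(cf.\ \cite{BKW}). So the theorem contains parts (b) and (c) of the Main
Theorem, as well as \cite[Theorem 4.5]{Osinski}.

\begin{theorem}\label{thm:Berkeley}
Let $\cL$ be any base logic. For $C\subseteq\lambda$, the following are
equivalent:
\begin{enumerate}
\item[(1)] For each transitive $M$ with $\lambda\in M$, some elementary
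$j\colon M\to M$ has its critical point in $C$.
\item[(2)] For each relation type $t$ there is $\mu\in C$ for which
$\cL_{\mu\omega}$ is $\mu$-chain compact for $t$.
\item[(3)] As (2), with $[\mu,\mu]$-compactness.
\end{enumerate}
If $C=\lambda$, then $\cL_{\mu\omega}$ may be replaced by $\cL$ in (2) and (3).
\end{theorem}
\begin{proof}
Assume (1). Given $t$, take a correct $\eta$ with $\lambda,t\in V_\eta$ and
apply (1) to $V_\eta\cup\{V_\eta,\{V_\eta,t\}\}$. By Lemma \ref{lem:coding}(1),
the resulting embedding fixes $V_\eta$ and $t$. Applying Lemma
\ref{lem:critical}(1) to its restriction to $V_\eta$ gives (2), which implies
(3). Lemma \ref{lem:diagram}(1) leads from (3) to (1), using $\kappa=\mu$ in
general and $\kappa=\omega$ if $C=\lambda$.
\end{proof}

The least $0$-proto Berkeley cardinal is Berkeley \cite[Remark 3.9]{BKW}. Again
as in \cite{Osinski}, we conclude:

\begin{corollary}\label{cor:Berkeley}
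Berkeley cardinals exist iff some $\lambda$ has the following property: for
each relation type $t$, first-order logic is $\mu$-chain compact for $t$ for
some $\mu<\lambda$.
\end{corollary}

\section{Exacting cardinals}\label{sec:exacting}
We now work in ZFC. Given $\lambda$, call an ordinal $\xi>\lambda$ \emph{good}
if there are $Y\prec V_\xi$ with $V_\lambda\cup\{\lambda\}\subseteq Y$ and an
elementary $k\colon Y\to V_\xi$ with $\crit(k)<\lambda=k(\lambda)$, and
\emph{bad} otherwise. Then $\lambda$ is \emph{exacting} if all $\xi>\lambda$
are good (cf.\ \cite{ABL}).

\begin{fact}[{Kunen \cite{Kunen}; cf.\ \cite[Corollary 23.14]{Kanamori}}]
\label{fact:Kunen}
For every ordinal $\alpha$, the identity is the only elementary embedding
$V_{\alpha+2}\to V_{\alpha+2}$.
\end{fact}

We prove that exactingness implies a strong compactness condition and follows
from a weak one. The condition in part (d) of the Main Theorem, and all five
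compactness conditions of \cite[Theorem 5.5]{Osinski}, follow from instances of
(2) and imply (4).

\begin{theorem}\label{thm:exacting}
Let $\cL$ be $\cL^2$ or $\sln$. For $\lambda=\beth_\lambda$, the following are
equivalent:
\begin{enumerate}
\item[(1)] $\lambda$ is exacting.
\item[(2)] Whenever $\alpha<\lambda\leq\zeta$, there is $\mu$ with
$\alpha<\mu<\lambda$ for which $\cL_{\mu\omega}$ is $(\mu,\lambda)$-chain
compact for rank type $(\zeta,\lambda)$.
\item[(3)] Whenever $\zeta>\lambda$, there is $\mu<\lambda$ for which $\cL$ is
$(\mu,\lambda)$-chain compact for rank type $(\zeta,\lambda)$.
\item[(4)] There are $\mu<\lambda<\zeta$ with $\zeta\in C^{(2)}$ for which
$\cL^2$ is $[\mu,\mu,\lambda]$-compact for rank type $(\zeta,\lambda)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1) and let $\alpha<\lambda\leq\zeta$. Take a correct $\eta>\zeta$ and
let $k$, with domain $Y$, witness that $\eta\cdot\zeta+\alpha+\omega$ is good.
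By Lemma \ref{lem:coding}(2), $k$ fixes $V_\eta$, $\zeta$, and $\alpha$. It
therefore restricts to an elementary self-embedding of
$V_{\alpha+2}\subseteq Y$, so $\crit(k)>\alpha$ by Fact \ref{fact:Kunen}.
Applying Lemma \ref{lem:critical}(2) to the restriction of $k$ to
$Y\cap V_\eta\prec V_\eta$ gives (2). The implications from (2) to (3) and from
(3) to (4) are immediate.

\medskip

Assume (4). Since $|V_\lambda|=\lambda$, there is $X\prec V_\zeta$ of size
$\lambda$ with $V_\lambda\cup\{\lambda\}\subseteq X$. Lemma
\ref{lem:diagram}(2) with $\kappa=\omega$ gives an elementary
$j\colon X\to V_\delta$ with $\crit(j)<\lambda=j(\lambda)$. As $\zeta$ is a
limit ordinal, so is $\delta$.

Whether $\xi$ is bad is decided in $V_{\xi+\omega}$, and so is computed
correctly by every limit level of the cumulative hierarchy above $\xi$. In
particular, the existence of a bad ordinal is a $\Sigma_2$ statement about
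$\lambda$. Suppose that $\xi$ is the least bad ordinal. Then $\xi<\zeta$, and
$\xi\in X$ because it is definable in $V_\zeta$ from $\lambda$. By
elementarity, $j(\xi)$ is the least bad ordinal of $V_\delta$, so $j(\xi)=\xi$
and $j(V_\xi)=V_\xi$. By Fact \ref{fact:embeddings}(1), the restriction of $j$
to $X\cap V_\xi$ shows that $\xi$ is good. This contradiction proves (1).
\end{proof}

\section{Topological compactness}\label{sec:topology}
A space is \emph{$[\mu,\mu]$-compact}, in the sense of Alexandroff and Urysohn,
if closed sets $(F_\beta\colon\beta<\mu)$ have a common point whenever any
fewer than $\mu$ of them do. For a logic $\cL^*$, a vocabulary $\tau$, and a
type $t$, the points of the space $\Top^t(\cL^*[\tau])$ are the complete
$\cL^*$-theories of $\tau$-structures of type $t$. The sets
$[\varphi]=\{p\colon\varphi\in p\}$ form a basis of clopen sets. Up to
homeomorphism, this is the space considered in \cite{Osinski}. We need only the
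following easy implications, which go back to Mannila \cite{Mannila} in the
setting without types.

\begin{lemma}\label{lem:topology}
For a logic $\cL^*$ and a type $t$, each statement implies the next:
\begin{enumerate}
\item[(1)] $\cL^*$ is $\mu$-chain compact for $t$.
\item[(2)] $\Top^t(\cL^*[\tau])$ is $[\mu,\mu]$-compact for every $\tau$.
\item[(3)] $\cL^*$ is $[\mu,\mu]$-compact for $t$.
\end{enumerate}
In ZFC, if $\cL^*$ is a base logic and $\lambda\geq\mu$, the same holds with
theories and vocabularies restricted to size at most $\lambda$.
\end{lemma}
\begin{proof}
Assume (1) and let $(F_\beta\colon\beta<\mu)$ be closed sets, any fewer than
$\mu$ of which meet. Put
$T_\beta=\{\varphi\colon F_\gamma\subseteq[\varphi]\text{ for some }
\gamma\leq\beta\}$. The points containing $T_\beta$ are exactly those of the
non-empty set $\bigcap_{\gamma\leq\beta}F_\gamma$. So $\bigcup_{\beta<\mu}
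T_\beta$ has a model of type $t$, whose theory lies in every $F_\beta$. To get
(3) from (2), consider the closed sets
$\{p\colon T\cup\{\varphi\}\subseteq p\}$ for $\varphi\in S$. For the last
claim, in a base logic there are at most $\lambda$ sentences over $\lambda$
symbols, and at most $\lambda$ symbols in $\lambda$ sentences.
\end{proof}

Together with the theorems above, the lemma immediately gives:

\begin{corollary}
In Theorems \ref{thm:rank} and \ref{thm:Berkeley}, Corollaries \ref{cor:rank}
and \ref{cor:Berkeley}, and parts (a) to (c) of the Main Theorem, $\mu$-chain
compactness of a logic $\cL^*$ for $t$ can be replaced by
$[\mu,\mu]$-compactness of all the spaces $\Top^t(\cL^*[\tau])$.
\end{corollary}

\begin{corollary}[ZFC]\label{cor:exacting-top}
A cardinal $\lambda=\beth_\lambda$ is exacting iff, whenever
$\alpha<\lambda<\zeta$, there is $\mu$ with $\alpha<\mu<\lambda$ for which all
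the spaces $\Top^{(\zeta,\lambda)}(\cL^2[\tau])$ with $|\tau|\leq\lambda$ are
$[\mu,\mu]$-compact.
\end{corollary}

In \cite[Corollary 6.9]{Osinski}, this is stated with $\cL^2_{\mu\omega}$ in
place of $\cL^2$. However, for uncountable $\mu$ that logic has at least
$\lambda^{\aleph_0}$ sentences over $\lambda$ symbols, and these suffice to
carry out Kunen's argument from \cite{Kunen}. The infinitary condition fails
for every $\lambda$, so it could characterise exacting cardinals only if there
were none.

\begin{proposition}[ZFC]\label{prop:failure}
Let $\omega<\mu<\lambda$ and $\zeta=\lambda+\omega$. For some $\tau$ of size
$\lambda$, the space $\Top^{(\zeta,\lambda)}(\cL^2_{\mu\omega}[\tau])$ is not
$[\mu,\mu]$-compact.
\end{proposition}
\begin{proof}
Write $[H]^\omega$ for the set of subsets of $H$ of order type $\omega$. By a
theorem of Erd\H{o}s and Hajnal \cite{EH}, there is
$f\colon[\lambda]^\omega\to\lambda$ which maps $[H]^\omega$ onto $\lambda$ for
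every $H\subseteq\lambda$ of size $\lambda$. Take $X\prec V_\zeta$ of size
$\lambda$ with $\lambda\cup\{\lambda,f\}\subseteq X$. Form $T$ and $S$ as in
the proof of Lemma \ref{lem:diagram}(2), with $\kappa=\mu$. Their vocabulary
$\tau$ has size $\lambda$.

If the space is $[\mu,\mu]$-compact, then $T\cup S$ has a model of rank type
$(\zeta,\lambda)$, as in Lemma \ref{lem:topology}. From it we obtain $B'$ and
$j\colon X\to V_\delta$ as before, with $j(\lambda)=\lambda$ and
$\crit(j)=\mu$. Here $\delta=\zeta$, since $\delta$ is a limit ordinal and
$\lambda<\delta\leq\zeta$. Hence $j(f)$ has the same property as $f$. Taking
$H=j[\lambda]$, we find $y\in[\lambda]^\omega$ with $j(f)(j[y])=\mu$. The
sentence
\[
\forall z\Bigl(\forall u\bigl(u\in z\leftrightarrow
\textstyle\bigvee_{\beta\in y}u=c_\beta\bigr)\rightarrow c_f(z)=c_{f(y)}\Bigr)
\]
belongs to $T$ and so holds in $B'$. Thus $\mu=j(f(y))$. But the critical point
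of $j$ is not in its range.
\end{proof}

\section{Open questions}
Proposition \ref{prop:failure} uses choice. Over ZF, the condition which it
refutes holds at every rank-Berkeley cardinal.

\begin{question}
How strong, over ZF, is the existence of a cardinal $\lambda$ satisfying the
compactness condition of Corollary \ref{cor:exacting-top} with
$\cL^2_{\mu\omega}$ in place of $\cL^2$?
\end{question}

Our arguments also leave open Osinski's problem of characterising ultraexacting
cardinals by compactness \cite[Question 7.4]{Osinski}, since Lemma
\ref{lem:diagram} does not arrange that $j\upharpoonright V_\lambda\in X$.

\end{document}
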